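\documentclass{amsart}
\usepackage{amssymb}

\title{The Segal conjecture for smash powers via wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\res}{res}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\wEG}{\widetilde{EG}}
\newcommand{\wEP}{\widetilde{E\cP}}

\begin{document}

\begin{abstract}
We give a short proof of the Segal conjecture for the $G$-fold smash
power of a bounded below spectrum, a theorem of Bergsaker and Rognes
whose finite type hypothesis was later removed by Nikolaus.  The result
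for all finite groups~$G$ is deduced from the case of groups of prime
order, by embedding a group extension in a wreath product.  The deduction
involves no cohomology calculations, and it has Carlsson's theorem as a
consequence rather than as an input.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ permutes the factors of the smash power
$$
B^{\wedge G} = \bigwedge_{g \in G} B
$$
of a flat orthogonal spectrum~$B$.  We regard the result as a genuine
$G$-spectrum.  As such it goes back to B{\"o}kstedt, and it is a model
for the norm $N_{\{e\}}^G B$ of Hill--Hopkins--Ravenel~\cite{HHR16}.
The Segal conjecture for a $G$-spectrum~$X$ predicts that the map
$$
\gamma \colon X^G \longto F(EG_+, X)^G = X^{hG}
$$
induced by $EG_+ \to S^0$ is an equivalence up to a suitable completion.
Carlsson~\cite{Car84} proved this for the sphere $G$-spectrum
$S_G = S^{\wedge G}$.  Our purpose is to give a new proof of the
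following generalization.

\begin{theorem} \label{thm:pgroup}
For every prime~$p$, every finite $p$-group~$G$ and every bounded below
flat orthogonal spectrum~$B$, the map
$$
\gamma \colon (B^{\wedge G})^G \longto (B^{\wedge G})^{hG}
$$
is an equivalence after $p$-completion.
\end{theorem}

For $H_*(B; \bF_p)$ of finite type this is due to Lun{\o}e-Nielsen and
Rognes~\cite[Thm.~5.13]{LNR12} when $G = C_p$, to B{\"o}kstedt, Bruner,
Lun{\o}e-Nielsen and Rognes~\cite{BBLNR14} when $G$ is cyclic, and to
Bergsaker and Rognes~\cite[Thm.~1.1]{BR23} in general.  The proof
in~\cite{BR23} uses Carlsson's theorem, his theory of $S$-functors, the
Steinberg representation, the Quillen--Venkov theorem, inverse limits of
Adams spectral sequences, and the Steenrod algebra calculations
of~\cite{AGM85} and~\cite{PW85}.  The finite type hypothesis was removed
by Nikolaus and Scholze~\cite[Thm.~III.1.7]{NS18} for $G = C_p$, and by
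Nikolaus~\cite{Nik26b} for all~$G$.  The latter paper takes the case
$B = H\bF_p$ from~\cite{BR23}, and leaves an independent proof of that
case for future work.  It also reports further proofs of the general
statement by Vignesh Subramanian and Wei Yang, and unpublished work of
Allen Yuan involving a relative version.  We have not seen those
arguments.

Our proof, completed in Section~\ref{sec:pgroup}, uses only the case
$G = C_p$ and standard formal properties of norms and fixed points.  We do
not reprove that case, for which a short argument is now available
in~\cite{Nik26a}.  None of the tools listed above is needed for the
induction, and elementary abelian groups play no special role.  In
particular, setting $B = S$ gives a new proof of Carlsson's theorem.

The idea is as follows.  Choose a normal subgroup $K \lhd G$ of order~$p$
and let $Q = G/K$.  The $Q$-spectrum $(B^{\wedge G})^K$ is an extension of
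$B^{\wedge Q}$, which is covered by induction, by an equivariant form of
the homotopy orbits $(B^{\wedge G})_{hK}$, which is not.  If we replace
$G$ by the wreath product $L \rtimes Q$, with $L = \prod_Q K$, and start
from a spectrum~$C$ with trivial $L$-action, then the analogous homotopy
orbits form a smash power $(BK_+ \wedge C)^{\wedge Q}$, and induction does
apply.  Since $p$-groups act unipotently in characteristic~$p$, the
conclusion persists for nontrivial $L$-actions.  For a suitable such
action, the homotopy orbits that we wanted split off as a wedge summand.

Several ingredients are borrowed.  The obstruction spectrum in
Section~\ref{sec:isotropy} is a variant of Carlsson's.  The use of
exactness and Postnikov towers in Section~\ref{sec:towers} comes
from~\cite[\S III.1]{NS18}, as adapted in~\cite[\S5]{BR23}
and~\cite[\S4]{Nik26b}.  Wreath products and unipotence appear in an
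algebraic form in~\cite{AGM85}, \cite{PW85} and~\cite[\S4]{BR23}, where
the localized cohomology of $(C_p)^k$ is compared with an iterated Singer
construction.  What we believe to be new is the application of exactness to
spectra with an action of the kernel, together with the splitting in
Section~\ref{sec:wreath}.

For a general finite group the relevant completion is taken at the
augmentation ideal $I(G)$ of the Burnside ring~$A(G)$.  Greenlees and
May~\cite{GM92} construct a completion $X \to X^\wedge_{I(G)}$ of
$G$-spectra, and factor $\gamma$ through a map
$\xi^* \colon (X^\wedge_{I(G)})^G \to X^{hG}$.  In
Section~\ref{sec:finite} a transfer argument gives the following result,
which is~\cite[Thm.~1.2]{BR23} as extended in~\cite[Thm.~1.2]{Nik26b}.

\begin{theorem} \label{thm:finite}
For every finite group~$G$ and every bounded below flat orthogonal
spectrum~$B$, the map
$$
\xi^* \colon ((B^{\wedge G})^\wedge_{I(G)})^G \longto (B^{\wedge G})^{hG}
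$$
is an equivalence.  If $\pi_*(B)$ is also of finite type, then $\gamma$
induces an isomorphism
$$
\pi_*((B^{\wedge G})^G)^\wedge_{I(G)} \cong \pi_*((B^{\wedge G})^{hG}) \,.
$$
\end{theorem}

\section{Norms and isotropy separation}
\label{sec:isotropy}

All groups are finite.  We work in the stable $\infty$-categories of
genuine $G$-spectra, so all functors are derived and flatness will not be
mentioned again.  We write $\Phi^H$ for geometric fixed points, and
$\phi^*$ for pullback (restriction or inflation) along a
homomorphism~$\phi$.  A spectrum~$Y$ is \emph{$p$-trivial} if
$Y/p \simeq *$, or equivalently if $Y^\wedge_p \simeq *$.  The $p$-trivial
spectra are closed under shifts, extensions, retracts and homotopy limits.
A map is a \emph{$p$-equivalence} if its homotopy fiber is $p$-trivial.

For $K \subset G$, the norm $N_K^G Y$ of a $K$-spectrum~$Y$ is a smash
product of copies of~$Y$ indexed by~$G/K$.  We use the following standard
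properties, for which see \cite[\S2, Appendices~A and~B]{HHR16} and
\cite[\S9.2]{BH21}.  The filtration in~(N5) is that
of~\cite[\S A.3.4]{HHR16}.

\begin{itemize}
\item[(N1)]
Norms are transitive and preserve smash products.  For each $K$-CW
space~$T$,
$$
N_K^G(T_+ \wedge Y) \simeq \Map_K(G, T)_+ \wedge N_K^G Y \,.
$$

\item[(N2)]
If $\phi \colon G' \to G$ is a homomorphism with $\phi(G') K = G$, and
$K' = \phi^{-1}(K)$, then $\phi^* N_K^G Y \simeq N_{K'}^{G'} \phi^* Y$.

\item[(N3)]
For $H \subset G$ we have
$\res^G_H(B^{\wedge G}) \simeq (B^{\wedge [G:H]})^{\wedge H}$.  For
$K \lhd G$ we have $\Phi^K(B^{\wedge G}) \simeq B^{\wedge G/K}$ as
$G/K$-spectra.

\item[(N4)]
For $H \subset G$ there is an equivalence of non-equivariant spectra
$$
\Phi^H(N_K^G Y) \simeq
	\bigwedge_{HgK \in H \backslash G/K} \Phi^{K \cap g^{-1}Hg}(Y) \,.
$$

\item[(N5)]
A cofiber sequence $Y' \to Y \to Y''$ of $K$-spectra induces a filtration
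$$
N_K^G Y' = F_0 \longto F_1 \longto \cdots \longto F_m = N_K^G Y \,,
$$
where $m = [G:K]$, with quotients
$$
F_i/F_{i-1} \simeq \bigvee_{J \subset G/K,\ |J| = i}
	(Y'')^{\wedge J} \wedge (Y')^{\wedge (G/K - J)} \,.
$$
The group $G$ permutes these summands as it permutes the subsets~$J$.  The
maps $F_0 \to F_m$ and $F_m \to F_m/F_{m-1} \simeq N_K^G Y''$ are the
norms of the given maps.
\end{itemize}

We also use two results from~\cite[\S\S II.6--7]{LMS86}.  The
Wirthm{\"u}ller equivalence identifies induction from a subgroup with
coinduction.  The Adams equivalence~\cite[Thm.~II.7.1]{LMS86} gives, for a
surjection $\pi \colon G \to Q$ with kernel~$K$, a $G$-CW space~$E$ on
which $K$ acts freely, and a $Q$-spectrum~$Y$, an equivalence of
$Q$-spectra
\begin{equation} \label{eq:Adams}
(E_+ \wedge \pi^* Y)^K \simeq (E/K)_+ \wedge Y \,.
\end{equation}

Let $\cP$ be the family of proper subgroups of a group~$Q$.  Its universal
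space $E\cP$ has contractible $H$-fixed points for $H \in \cP$ and no
$Q$-fixed points, and can be chosen with finitely many cells in each
dimension.  For any equivariant space~$E$ we write $\widetilde E$ for the
cofiber of $E_+ \to S^0$.  The next lemma is well known;
compare~\cite[Lem.~6.3]{BR23}.

\begin{lemma} \label{lem:connective}
Let $X$ be a $Q$-spectrum.  If $\Phi^H(X)$ is $n$-connective for all
$H \subset Q$, then so is $X^H$ for all $H \subset Q$.  The same holds
for the property of being $n$-connective and of finite type.
\end{lemma}

\begin{proof}
By induction on~$|Q|$, the spectra $X^H$ with $H \in \cP$ have the
property in question.  The skeleta of $E\cP$ filter
$(E\cP_+ \wedge X)^Q$, and the $d$-th quotient is a finite wedge of
spectra $\Sigma^d X^H$ with $H \in \cP$.  Hence $(E\cP_+ \wedge X)^Q$ has
the property.  So does $X^Q$, which is an extension of $\Phi^Q(X)$ by
this spectrum.
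\end{proof}

\begin{definition}
Let $Q$ be a nontrivial group.  For a $Q$-spectrum~$Y$, let
$\Psi(Y) = F(\wEP, Y)^Q$.  More generally, for a surjection
$\pi \colon G \to Q$ with kernel~$K$ and a $G$-spectrum~$X$, let
$$
\Psi_\pi(X) = F(\wEP, X)^G \simeq \Psi(X^K) \,.
$$
Here $\cP$ is still the family of proper subgroups of~$Q$, and $G$ acts on
$\wEP$ through~$\pi$.
\end{definition}

The functor $\Psi_\pi$ preserves cofiber sequences and homotopy limits.
For $\pi$ the identity, the following criterion is Carlsson's; see
\cite[Thm.~A(b)]{Car84} and~\cite[Prop.~2.2]{BR23}.

\begin{proposition} \label{prop:criterion}
Let $\pi \colon G \to Q$ be a surjection onto a nontrivial group, and let
$X$ be a $G$-spectrum such that $\gamma \colon X^H \to X^{hH}$ is a
$p$-equivalence for each proper subgroup $H \subset G$.  Then
$\gamma \colon X^G \to X^{hG}$ is a $p$-equivalence if and only if
$\Psi_\pi(X)$ is $p$-trivial.
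\end{proposition}

\begin{proof}
Let $Y = F(\wEG, X)$, so that $Y^H$ is the homotopy fiber of
$X^H \to X^{hH}$ for each $H \subset G$.  Consider the cofiber sequence
$$
F(\wEP, Y)^G \longto Y^G \longto F(E\cP_+, Y)^G \,.
$$
The $G$-cells of $E\cP$ have proper isotropy groups, so the right hand
term is $p$-trivial.  Since $Q$ is nontrivial, $\wEP$ is
non-equivariantly contractible.  Hence $\wEP \wedge \wEG \simeq \wEP$, and
the left hand term is equivalent to~$\Psi_\pi(X)$.
\end{proof}

\section{Towers of norms}
\label{sec:towers}

In this section and the next, $\pi \colon G \to Q$ is a surjection of
$p$-groups with kernel~$K$, and $Q$ is nontrivial.

Let $E(K; G)$ denote a $G$-CW space whose $H$-fixed points are
contractible if $H \cap K = \{e\}$, and empty otherwise.  It is unique up
to $G$-homotopy equivalence, and
\begin{equation} \label{eq:EKG}
\Map_K(G, EK) \simeq E(K; G) \,.
\end{equation}
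Indeed, the left hand side is a product of copies of $EK$ indexed by~$Q$,
on which $K$ acts freely.  A subgroup~$H$ with $H \cap K = \{e\}$ permutes
the factors freely, so its fixed points form a product of copies of~$EK$.

By a \emph{spectrum with $K$-action} we mean a functor~$Z$ from $BK$ to
spectra, or equivalently a $K$-spectrum considered up to maps that are
non-equivariant equivalences.  It determines a genuine $K$-spectrum
$EK_+ \wedge Z$, by an exact functor.  We call $Z$ bounded below if its
underlying spectrum is so.  The connective covers $\tau_{\ge n} Z$ are
again spectra with $K$-action, and the layers of this tower are the
Eilenberg--Mac\,Lane spectra $\Sigma^n HM$ of the $\bZ[K]$-modules
$M = \pi_n(Z)$.

\begin{definition}
For a spectrum $Z$ with $K$-action, let
$$
\Theta_\pi(Z) = \Psi_\pi\bigl(N_K^G(EK_+ \wedge Z)\bigr) \,.
$$
\end{definition}

For trivial~$K$, the arguments for the next two results are those
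of~\cite[Props.~5.3 and~5.4]{BR23} and~\cite[\S4]{Nik26b}.

\begin{proposition} \label{prop:exact}
The functor $\Theta_\pi$ is exact.
\end{proposition}

\begin{proof}
Clearly $\Theta_\pi(*) \simeq *$.  Smash a cofiber sequence
$Z' \to Z \to Z''$ with $EK_+$, and form the filtration in~(N5).  The
stabilizer of a nonempty proper subset $J \subset Q$ is a proper subgroup
$H \subset G$ containing~$K$.  Hence for $0 < i < m$ the quotient
$F_i/F_{i-1}$ is a finite wedge of spectra $G_+ \wedge_H W$ induced from
such subgroups.  As $\pi(H) \ne Q$, the space $\wEP$ is $H$-equivariantly
contractible, and the Wirthm{\"u}ller equivalence gives
$$
\Psi_\pi(G_+ \wedge_H W) \simeq F(\wEP, W)^H \simeq * \,.
$$
Thus $\Psi_\pi(F_0) \to \Psi_\pi(F_{m-1})$ is an equivalence.  Applying
$\Psi_\pi$ to $F_{m-1} \to F_m \to F_m/F_{m-1}$ now shows that
$\Theta_\pi(Z') \to \Theta_\pi(Z) \to \Theta_\pi(Z'')$ is a cofiber
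sequence.
\end{proof}

\begin{proposition} \label{prop:unipotent}
Suppose that $\Theta_\pi(HV)$ is $p$-trivial for each $\bF_p$-vector
space~$V$ with trivial $K$-action.  Then $\Theta_\pi(Z)$ is $p$-trivial
for each bounded below spectrum~$Z$ with $K$-action.
\end{proposition}

\begin{proof}
Let $\cC$ be the class of those~$Z$ for which $\Theta_\pi(Z)$ is
$p$-trivial.  It is closed under shifts and extensions, by
Proposition~\ref{prop:exact}.  Since $K$ is a $p$-group, the augmentation
ideal of $\bF_p[K]$ is nilpotent.  Its powers give any
$\bF_p[K]$-module~$M$ a finite filtration with trivial action on the
quotients, so $HM \in \cC$.

Next let $M$ be any $\bZ[K]$-module.  The cofiber $(HM)/p$ has at most two
nonzero homotopy groups, the kernel and cokernel of $p \colon M \to M$,
and these are $\bF_p[K]$-modules.  Hence
$\Theta_\pi(HM)/p \simeq \Theta_\pi((HM)/p)$ is $p$-trivial.  Its homotopy
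groups are also annihilated by~$p^2$, so they vanish, and $HM \in \cC$.

If $Z$ is bounded below, it follows that the cofiber of
$\tau_{\ge n} Z \to Z$ lies in~$\cC$ for every~$n$.  Therefore
$$
\Theta_\pi(Z)/p \simeq \holim_n \Theta_\pi(\tau_{\ge n} Z)/p
	\simeq \Psi_\pi\bigl(\holim_n X_n\bigr)/p \,,
$$
where $X_n = N_K^G(EK_+ \wedge \tau_{\ge n} Z)$.  By~(N4), each
$\Phi^H(X_n)$ is either trivial or a smash product of one or more copies
of $\tau_{\ge n} Z$, so it is $n$-connective when $n \ge 0$.  By
Lemma~\ref{lem:connective} the same is true of each $(X_n)^H$.  Hence
$\holim_n X_n \simeq *$, and $Z \in \cC$.
\end{proof}

\section{Comparison with a wreath product}
\label{sec:wreath}

Let $L = \Map(Q, K)$ be the group of all functions $f \colon Q \to K$
under pointwise multiplication, with $Q$ acting by
$(q \cdot f)(x) = f(q^{-1} x)$.  The wreath product $\Gamma = L \rtimes Q$
is a $p$-group, and the results of Section~\ref{sec:towers} apply to the
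projection
$$
\omega \colon \Gamma \longto Q \,,
$$
whose kernel is~$L$.  Let $\epsilon \colon L \to K$ be the homomorphism
given by evaluation at $e \in Q$.

\begin{lemma}[Krasner--Kaloujnine~\cite{KK51}] \label{lem:embedding}
The group $G$ embeds in $\Gamma$ in such a way that $\omega$ restricts
to~$\pi$ and $\epsilon$ restricts to the identity of $G \cap L = K$.
\end{lemma}

\begin{proof}
Choose a set-theoretic section $s \colon Q \to G$ with $s(e) = e$, and
send $g \in G$ to $(f_g, \pi(g))$, where
$$
f_g(x) = s(x)^{-1} \, g \, s(\pi(g)^{-1} x) \in K \,.
$$
Then $f_{gh}(x) = f_g(x) f_h(\pi(g)^{-1} x)$, so this is a homomorphism
over~$Q$.  For $g \in K$ we have $f_g(e) = g$, which proves both
injectivity and the last claim.
\end{proof}

\begin{proposition} \label{prop:trivial}
If $C$ is a spectrum with trivial $L$-action, then
$$
\Theta_\omega(C) \simeq \Psi\bigl((BK_+ \wedge C)^{\wedge Q}\bigr) \,.
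$$
\end{proposition}

\begin{proof}
By (N1), \eqref{eq:EKG} and~(N2), the last applied to $\omega$ and the
trivial subgroup of~$Q$, we have
$$
N_L^\Gamma(EL_+ \wedge C)
	\simeq E(L; \Gamma)_+ \wedge \omega^*(C^{\wedge Q}) \,.
$$
Let $\Gamma$ act on $E = \Map(Q, EK)$ by
$((f, q) \cdot u)(x) = f(x) u(q^{-1} x)$.  Then $L$ acts freely on~$E$,
while a subgroup meeting $L$ trivially permutes the factors~$EK$ freely,
and so has contractible fixed points.  Thus $E$ is a model for
$E(L; \Gamma)$, with orbit $Q$-space $E/L = \Map(Q, BK)$.  The Adams
equivalence~\eqref{eq:Adams} and~(N1) now give equivalences of $Q$-spectra
$$
\bigl(N_L^\Gamma(EL_+ \wedge C)\bigr)^L
	\simeq \Map(Q, BK)_+ \wedge C^{\wedge Q}
	\simeq (BK_+ \wedge C)^{\wedge Q} \,,
$$
to which we apply~$\Psi$.
\end{proof}

\begin{proposition} \label{prop:retract}
Let $Z$ be a spectrum with $K$-action, and let $T = \Gamma/G$.  Then
$\Theta_\pi(Z)$ is a retract of $\Theta_\omega(T_+ \wedge \epsilon^* Z)$,
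where $L$ acts diagonally on $T_+ \wedge \epsilon^* Z$.
\end{proposition}

\begin{proof}
Consider the $\Gamma$-spectrum $X = N_L^\Gamma(EL_+ \wedge \epsilon^* Z)$.
By Lemma~\ref{lem:embedding} we have $GL = \Gamma$ and $G \cap L = K$, and
$EL_+ \wedge \epsilon^* Z$ restricts to the $K$-spectrum $EK_+ \wedge Z$.
Hence $\res^\Gamma_G X \simeq N_K^G(EK_+ \wedge Z)$ by~(N2).  Using the
Wirthm{\"u}ller equivalence, we obtain
$$
\Theta_\pi(Z) \simeq F(\wEP, X)^G \simeq \Psi_\omega(T_+ \wedge X) \,.
$$
On the other hand, (N1) gives
$$
\Theta_\omega(T_+ \wedge \epsilon^* Z)
	\simeq \Psi_\omega(\Map_L(\Gamma, T)_+ \wedge X) \,.
$$
The adjunction unit $T \to \Map_L(\Gamma, T)$, taking $t$ to the function
$w \mapsto wt$, is an injection of finite $\Gamma$-sets.  Collapsing the
complement of its image to the base point exhibits $T_+$ as a
$\Gamma$-equivariant retract of $\Map_L(\Gamma, T)_+$.
\end{proof}

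\begin{theorem} \label{thm:extension}
Suppose that $\Psi(C^{\wedge Q})$ is $p$-trivial for each bounded below
spectrum~$C$.  Then $\Theta_\pi(Z)$ is $p$-trivial for each bounded below
spectrum~$Z$ with $K$-action.
\end{theorem}

\begin{proof}
For each $\bF_p$-vector space~$V$ with trivial $L$-action the spectrum
$BK_+ \wedge HV$ is bounded below, so $\Theta_\omega(HV)$ is $p$-trivial
by Proposition~\ref{prop:trivial}.  By Proposition~\ref{prop:unipotent}
for~$\omega$, the functor $\Theta_\omega$ takes $p$-trivial values on all
bounded below spectra with $L$-action.  One of these is
$T_+ \wedge \epsilon^* Z$, so the claim follows from
Proposition~\ref{prop:retract}.
\end{proof}

\section{The $p$-group case}
\label{sec:pgroup}

The induction starts from the following published result.

\begin{theorem}[{\cite[Thm.~5.13]{LNR12}, \cite[Thm.~III.1.7]{NS18}}]
\label{thm:Cp}
For each bounded below spectrum~$B$, the map
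$\gamma \colon (B^{\wedge C_p})^{C_p} \to (B^{\wedge C_p})^{hC_p}$ is a
$p$-equivalence.
\end{theorem}

The first reference covers the case where $H_*(B; \bF_p)$ is of finite
type.  The second states, for all bounded below~$B$, that the Tate
diagonal $B \to (B^{\wedge C_p})^{tC_p}$ is a $p$-completion.  The map
$\gamma$ is a pullback of the Tate diagonal, by the isotropy separation
square of~\cite[Rem.~III.1.5]{NS18}.

\begin{proof}[Proof of Theorem~\ref{thm:pgroup}]
We argue by induction on~$|G|$, for all~$B$ at once.  There is nothing to
prove for the trivial group, and Theorem~\ref{thm:Cp} is the case
$|G| = p$.  If $|G| > p$, choose a central subgroup $K$ of order~$p$ and
let $\pi \colon G \to Q = G/K$ be the projection.

The theorem holds for $Q$ and its subgroups by the inductive hypothesis.
By~(N3) and Proposition~\ref{prop:criterion} for the identity of~$Q$, it
follows that $\Psi(C^{\wedge Q})$ is $p$-trivial for each bounded
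below~$C$.  In particular, Theorem~\ref{thm:extension} applies.

Let $E = E(K; G)$ and consider the cofiber sequence
$$
E_+ \wedge B^{\wedge G} \longto B^{\wedge G}
	\longto \widetilde E \wedge B^{\wedge G} \,.
$$
The left hand term is $N_K^G(EK_+ \wedge B^{\wedge K})$, by~(N1)
and~\eqref{eq:EKG}.  Since $K$ has prime order, the subgroups that meet
$K$ trivially are precisely those that do not contain~$K$.  The $K$-fixed
points of the right hand term are therefore the geometric fixed points
$\Phi^K(B^{\wedge G}) \simeq B^{\wedge Q}$.  Applying $\Psi_\pi$ thus
yields a cofiber sequence
$$
\Theta_\pi(B^{\wedge K}) \longto \Psi_\pi(B^{\wedge G})
	\longto \Psi(B^{\wedge Q}) \,.
$$
The outer terms are $p$-trivial by the previous paragraph, hence so is
$\Psi_\pi(B^{\wedge G})$.

Finally, $B^{\wedge G}$ satisfies the hypothesis of
Proposition~\ref{prop:criterion}, by~(N3) and the inductive hypothesis for
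the proper subgroups of~$G$.  We conclude that
$\gamma \colon (B^{\wedge G})^G \to (B^{\wedge G})^{hG}$ is a
$p$-equivalence.
\end{proof}

\section{The finite group case}
\label{sec:finite}

Let $G$ be any finite group, and choose generators
$\alpha_1, \dots, \alpha_r$ of the ideal $I = I(G)$ in
$A(G) = \pi_0^G(S_G)$.  We recall the definitions from~\cite{GM92}.  Let
$M(\alpha)$ be the homotopy fiber of $S_G \to S_G[\alpha^{-1}]$, and set
$$
M(I) = M(\alpha_1) \wedge \dots \wedge M(\alpha_r)
\qquad\text{and}\qquad
X^\wedge_I = F(M(I), X) \,.
$$
The map $M(I) \to S_G$ is a non-equivariant equivalence, and $\xi^*$ is
induced by
$$
\xi \colon \Sigma^\infty EG_+ \simeq M(I) \wedge EG_+ \longto M(I) \,.
$$
By construction $M(I)[\alpha_i^{-1}] \simeq *$ for each~$i$.  Hence each
element of each group $\pi_n^H(M(I))$ is annihilated by a power of~$I$,
and
\begin{equation} \label{eq:torsion}
M(I)[\alpha^{-1}] \simeq * \qquad\text{for all $\alpha \in I$.}
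\end{equation}
The following is a spectrum level version of the reduction to $p$-groups
due to May and McClure~\cite{MM82}.

\begin{proposition} \label{prop:Sylow}
Let $X$ be a $G$-spectrum such that $\gamma \colon X^H \to X^{hH}$ is a
$p$-equivalence for each prime~$p$ and each $p$-subgroup $H \subset G$.
Then $\xi^* \colon (X^\wedge_I)^G \to X^{hG}$ is an equivalence.
\end{proposition}

\begin{proof}
The homotopy fiber of $\xi^*$ is $Y^G$, where $Y = F(M(I), F(\wEG, X))$.
For each $\alpha \in I$ the tower
$$
\cdots \overset{\alpha}\longto Y^G \overset{\alpha}\longto Y^G
$$
has trivial homotopy limit, by~\eqref{eq:torsion}, and so does its
reduction mod~$p$.  To prove that $Y^G$ or $Y^G/p$ is trivial, it
therefore suffices to find an element of~$I$ that acts invertibly on its
homotopy groups.  We use the elements
$$
\alpha_H = [G:H] - [G/H] \in I \,,
$$
recalling that the class $[G/H]$ acts on $\pi_*^G$ by restriction
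to~$\pi_*^H$ followed by transfer.

Let $P$ be a $p$-Sylow subgroup of~$G$.  By hypothesis $F(\wEG, X)/p$ is
trivial as a $P$-spectrum, hence so is $Y/p$.  Thus $\alpha_P$ acts on
$\pi_*(Y^G/p)$ as multiplication by $[G:P]$, which is invertible because
these groups are annihilated by~$p^2$.  It follows that $Y^G/p \simeq *$.

Since this holds for all primes, $|G|$ acts invertibly on $\pi_*(Y^G)$.
But $Y$ is non-equivariantly trivial, so $\alpha_{\{e\}}$ acts as
multiplication by~$|G|$.  Hence $Y^G \simeq *$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By~(N3) and Theorem~\ref{thm:pgroup}, Proposition~\ref{prop:Sylow} applies
to $X = B^{\wedge G}$.  This proves the first claim.

If $\pi_*(B)$ is of finite type, then each
$\Phi^H(X) \simeq B^{\wedge [G:H]}$ is bounded below and of finite type.
By Lemma~\ref{lem:connective}, so is each~$X^H$.  For $G$-spectra with
this property, \cite[Thm.~1.6(ii)]{GM92} shows that the completion map
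induces an isomorphism $\pi_*(X^G)^\wedge_I \cong \pi_*((X^\wedge_I)^G)$.
The second claim now follows from the first.
\end{proof}

\end{document}
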